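# The crossing genus of rotation systems: tight bounds and hardness of approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The crossing genus of a rotation system is the least genus of an orientable surface on which a simple drawing realizes it. We prove that the largest crossing genus of a rotation system on $n$ vertices is $\Theta(n^{3/2})$. Equivalently, the smallest complete rotation system that is not simply realizable in genus $g$ has $\Theta(g^{2/3})$ vertices. The previous bounds, due to Paul, Salazar and Weinberger, were $\Omega(\sqrt g)$ and a multiply exponential function of $g$. We also show that Archdeacon's problem of calculating the crossing genus of a complete rotation system is NP-hard, even to within a factor $n^\delta$ for any fixed $\delta<1/12$.

## 1. Introduction

Graphs have no loops or parallel edges, and edges are drawn as simple arcs. A *rotation system* $\Pi$ on a graph gives a cyclic order of the neighbours of each vertex. It is *complete* if the graph is complete. A drawing on an oriented surface *realizes* $\Pi$ if the edges leave every vertex clockwise in the prescribed order. A drawing is *simple* if any two edges have at most one common point, which is a common end or a crossing.

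Archdeacon [1] defined the *crossing genus* $\operatorname{crg}(\Pi)$ as the least genus of a closed orientable surface on which a simple drawing realizes $\Pi$. He posed the problem of calculating it for complete rotation systems.

### Previous results

Kynčl [3, 4] proved that, for complete $\Pi$, one can decide in polynomial time whether $\operatorname{crg}(\Pi)=0$.

Paul, Salazar and Weinberger [6] proved that the crossing genus is unbounded. Let $f(g)$ be the least number of vertices of a complete rotation system with crossing genus greater than $g$. Their proof uses Ramsey's theorem repeatedly and gives a multiply exponential upper bound on $f(g)$. In the other direction, they observed that every rotation system on $n$ vertices is realized without crossings in genus less than $n^2/4$, so $f(g)=\Omega(\sqrt g)$. They asked whether $f(g)=O(2^g)$ and whether $f(g)=\Omega(g)$.

I know of no later improvement of either bound, and of no hardness result for the crossing genus of complete rotation systems. The recent papers [2, 8] on abstract rotation systems concern a different problem, the extension of the Harary–Hill conjecture to such systems.

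### New results

**Theorem 1.**

(a) *Every rotation system on $n$ vertices has crossing genus $O(n^{3/2})$.*

(b) *For every large $n$, there is an explicit complete rotation system on $n$ vertices with crossing genus at least $n^{3/2}/1000$.*

*Consequently, $f(g)=\Theta(g^{2/3})$.*

So the first question of [6] has a positive answer and the second has a negative answer. The exponent $3/2$ is also the typical one.

**Theorem 2.** *With probability tending to $1$, a uniformly random complete rotation system on $n$ vertices has crossing genus at least $n^{3/2}/(600\sqrt{\ln n})$.*

**Theorem 3.** *For every fixed $0\le\delta<1/12$, it is NP-hard to approximate the crossing genus of a complete rotation system on $n$ vertices within a factor $n^\delta$.*

Our lower bounds use only that adjacent edges do not cross. They remain true if other pairs of edges may cross any number of times.

### Methods and conventions

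For the lower bound, we show that on a surface of small genus, some long interval of edges at one vertex completely crosses a long interval of edges at another. This is impossible if the two intervals contain edges to a common vertex. The approach was suggested by Przytycki's use of the wedges between consecutive arcs [7]. Related grids in the plane are studied in [5].

For the upper bound, we route the edges through a sparse network and thicken the network into a surface. This is a familiar way to obtain drawings with few crossings; see [9]. Here we must also respect the rotations and keep the drawing simple.

Throughout, we cut each rotation at an arbitrary place to obtain a linear *list* $\pi_u$ of the neighbours of $u$. An *interval* is a set of consecutive entries of a list.

## 2. Lower bounds

Let $a\ge b\ge2$ be integers. Two distinct vertices are *$(a,b)$-mixing* if every interval of at least $a$ entries in the list of either one meets every interval of at least $b$ entries in the list of the other. A set of vertices is $(a,b)$-mixing if all its pairs are.

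In Sections 2.1 and 2.2, fix a drawing of a graph with $n\ge2$ vertices on the surface of genus $g$. We assume that it realizes the lists $\pi_u$ and that adjacent edges do not cross.

### 2.1. Itineraries

For each vertex $u$, choose a small closed disc that meets the drawing only at $u$. It should have $u$ on its boundary and lie in the angle between the last and first edges of $\pi_u$. Remove the interiors of these discs to obtain a surface $S$ with $n$ boundary circles.

On each circle, mark one point other than the vertex. Triangulate $S$ with the marked points as the only corners, allowing loops and parallel sides. Each boundary circle is then a single side with a vertex of the graph in its interior. By Euler's formula, there are $4g+3n-4$ triangles.

A *gate* is a triangle together with one of its three sides. The number of gates is
$$D=3(4g+3n-4)\le 12g+9n. \tag{1}$$

Let $\Gamma$ be the dual graph. It has a node of degree three in each triangle and a leaf at each vertex of the drawn graph. Since all corners lie on the boundary, the triangles of the universal cover $\widetilde S$ are glued along a tree $\widetilde\Gamma$. Every compact subset of $\widetilde S$ therefore lies in a *polygon*, a closed disc formed by finitely many triangles.

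A *walk* will mean a non-backtracking walk in $\Gamma$ of positive length that starts at a leaf. Each oriented edge $(u,v)$ of the drawing determines a walk, its *itinerary*: lift the edge to $\widetilde S$, join its ends by the path in $\widetilde\Gamma$, and project this path to $\Gamma$. For a walk $W$ starting at $u$, put
$$B(W)=\{v:\text{ the itinerary of }(u,v)\text{ begins with }W\}.$$

If $W$ ends at a leaf, then $|B(W)|\le1$. Otherwise its last step enters a triangle through a side, which defines the *gate of $W$*. In this case $W$ has two *children*, $W\ell$ and $Wr$, obtained by turning left or right, and
$$B(W)=B(W\ell)\sqcup B(Wr).$$
More generally, $W\omega$ denotes the extension of $W$ by a word $\omega$ in the letters $\ell,r$.

Walks with a common gate have a natural linear order. Lift them so that they all end by entering the same triangle of $\widetilde S$ through the same side $\sigma$. Distinct walks then have distinct starting points. In a large polygon, picture $\sigma$ as a horizontal chord that is crossed upwards. The starting points lie on the boundary arc below $\sigma$. Write $W<W'$ if the starting point of $W$ comes first when this arc is traversed from the left end of $\sigma$ to the right end. The order does not depend on the lift or the polygon.

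For a nonempty word $\omega$, define
$$R(W,\omega)=\bigcup_{\omega'\ell\text{ is a prefix of }\omega}B(W\omega' r).$$
This is the set of members of $B(W)$ whose itineraries branch off to the right of $W\omega$.

**Lemma 4.** *Let $W<W'$ have the same gate. Suppose that their starting vertices $u,u'$ are equal or $(a,b)$-mixing. If $|B(W'\omega)|\ge a$, then $|R(W,\omega)|<b$. The mirror statement, with left and right exchanged, also holds.*

*Proof.* Lift $W$ and $W'$ as above, with starting points $\tilde u$ and $\tilde u'$. Take a polygon containing the lifts of $W\omega$ and $W'\omega$ and all lifted edges at $\tilde u$ and $\tilde u'$.

The lifted edges at $\tilde u$ are disjoint apart from $\tilde u$. Their other ends therefore occur along the boundary of the polygon in the order $\pi_u$. In particular, those ending in a given boundary arc that avoids $\tilde u$ correspond to an interval of $\pi_u$. The same holds at $\tilde u'$.

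The last side crossed by the lift of $W'\omega$ cuts off a subarc $J$ of the boundary arc above $\sigma$. The set $B(W'\omega)$ corresponds to the edges from $\tilde u'$ that end in $J$. The set $R(W,\omega)$ corresponds to the edges from $\tilde u$ that end above $\sigma$ and to the right of $J$. So both sets are intervals.

Since $\tilde u$ is to the left of $\tilde u'$, the ends of any edge of one family alternate on the boundary with the ends of any edge of the other. Hence every edge of one family crosses every edge of the other.

Suppose that $|R(W,\omega)|\ge b$. If $u\ne u'$, the two intervals share a vertex $v$, and the adjacent edges $uv$ and $u'v$ cross. If $u=u'$, then either two edges at $u$ cross or two distinct lifts of one simple arc meet. All these outcomes are impossible. ∎

### 2.2. The main counting lemma

Let $U$ be an $(a,b)$-mixing set of vertices, each of degree at least $a$. Call a walk $W$ *heavy* if it starts in $U$ and $|B(W)|\ge a$. Every heavy walk has a gate, and the heavy walks form a finite rooted forest with $|U|$ roots.

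A heavy walk is a *fork* if both its children are heavy, and a *tip* if neither is. Thus
$$\#\text{tips}=|U|+\#\text{forks}. \tag{2}$$

A *piece* is a non-heavy child $Z$ of a heavy walk, and its *size* is $|B(Z)|$. Every itinerary starting in $U$ begins with exactly one piece. So the sizes of all pieces add up to $\sum_{u\in U}\deg u$.

**Lemma 5.** *The pieces of size less than $b$ have total size at most $192\,b(g+n)$.*

*Proof.* Lemma 4 with $\omega=\ell$ gives:

$(*)$ If $W<W'$ are heavy and have the same gate, then $Wr$ and $W'\ell$ are not both heavy.

In particular, each gate has at most one fork. By (2), there are at most $n+D$ tips.

For a heavy walk $W$, let $W^+$ be the next heavy walk in the order at its gate, if there is one. Call $W$ *regular* if $W^+$ exists and, for some $x\in\{\ell,r\}$, both $Wx$ and $W^+x$ are heavy. By $(*)$, this $x$ is unique. We call $Wx$ the *successor* of $W$, and claim that
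$$(Wx)^+=W^+x. \tag{3}$$

Appending $x$ preserves the order. Any walk lying between $Wx$ and $W^+x$ has its lifted starting point between those of $W$ and $W^+$. It must therefore pass through the lifted gate of $W$, so it has the form $Zx$ with $W<Z<W^+$. Since $Z$ is not heavy, neither is $Zx$. This proves (3).

An irregular heavy walk $W$ is of one of three kinds.

1. It is the last heavy walk at its gate. There are at most $D$ of these.
2. One of $W,W^+$ is a tip. There are at most $2(n+D)$ of these.
3. Each of $W,W^+$ has exactly one heavy child, and these are on different sides. By $(*)$, they are $W\ell$ and $W^+r$. By $(*)$ again, $W$ is the last walk at its gate with a heavy left child. There are at most $D$ of these.

Distinct walks have distinct successors. So taking successors partitions the heavy walks into at most $4D+2n$ chains, each ending with an irregular walk.

Consider a chain $W_0,\dots,W_s$, and write $W_s=W_0\omega$. If $s\ge1$, then (3) shows that $W_0^+\omega$ is heavy, so Lemma 4 gives $|R(W_0,\omega)|<b$. If $i<s$ and $W_ir$ is a piece, then $W_{i+1}=W_i\ell$, and hence $B(W_ir)\subseteq R(W_0,\omega)$. These sets are disjoint, so these pieces have total size less than $b$. The last walk $W_s$ has just one right child.

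Each chain therefore contributes at most $2b$ to the total size of the pieces that are right children and have size less than $b$. The mirror argument, with its own chains, gives the same bound for left children. By (1), the total is at most
$$4b(4D+2n)\le192\,b(g+n).\qquad ∎$$

**Corollary 6.** *Let $2\le L\le n-1$. If the vertex set of a complete rotation system $\Pi$ on $n$ vertices is $(L,L)$-mixing, then*
$$\operatorname{crg}(\Pi)\ge\frac{n(n-1)}{192L}-n.$$

*Proof.* Apply Lemma 5 with $a=b=L$. Every piece has size less than $L$, and the sizes add up to $n(n-1)$. ∎

### 2.3. Proofs of Theorems 1(b) and 2

*Proof of Theorem 1(b).* We use a standard covering-array construction. By the prime number theorem, for large $n$ there is a prime $q=(1-o(1))\sqrt{n/5}$ with $5q^2\le n\le q^3$.

Identify $5q^2$ of the vertices with the triples $(i,x,y)\in\{1,\dots,5\}\times\mathbb F_q^2$. Assign distinct polynomials $p_u$ of degree at most two over $\mathbb F_q$ to all $n$ vertices. For each $u$, partition the triples into the $q$ blocks
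$$A_{u,c}=\{(i,x,y):y=p_u(i)x+c\},\qquad c\in\mathbb F_q.$$
Distribute the other vertices evenly among these blocks, so that each block has at most $\lceil n/q\rceil$ elements. Let $\pi_u$ list the blocks one after another, omitting $u$.

If $u\ne u'$, then $p_u(i)\ne p_{u'}(i)$ for at least three values of $i$. Lines with different slopes meet, so any block of $u$ shares at least three vertices with any block of $u'$. One of these vertices is neither $u$ nor $u'$.

Every interval of $L=2\lceil n/q\rceil$ entries of $\pi_u$ contains a whole block, apart from $u$ itself. So the vertex set is $(L,L)$-mixing. For large $n$ we have $L<5\sqrt n$, and Corollary 6 gives
$$\operatorname{crg}(\Pi)\ge\frac{(n-1)\sqrt n}{960}-n\ge\frac{n^{3/2}}{1000}.\qquad ∎$$

*Proof of Theorem 2.* Choose the lists independently and uniformly, and put $L=\lceil3\sqrt{n\ln n}\rceil$. Two intervals of length $L$ in specified positions of different lists are disjoint with probability at most
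$$\left(1-\frac{L-1}{n-1}\right)^L\le n^{-9+o(1)}.$$
There are at most $n^4$ such pairs. So the vertex set is $(L,L)$-mixing with probability tending to $1$, and Corollary 6 applies. ∎

## 3. The upper bound

### 3.1. Networks

A *network* for a graph $G$ with lists $\pi_u$ consists of:

- a graph $H$ with $V(G)\subseteq V(H)$, whose vertices and edges we call *nodes* and *links*;
- a linear order of the links at each node;
- for each edge $e=uv$ of $G$, a $u$–$v$ path $P_e$ in $H$, called its *route*, with no internal node in $V(G)$.

We impose two conditions. The first is:

**(N1)** The intersection of any two routes is empty or connected.

By (N1), the routes at a vertex $u$ form a tree $T_u$ rooted at $u$, whose leaves are the neighbours of $u$. Order the children of the root by the order of the links at $u$. At every other node, order the children by reading the links cyclically, starting after the link to the parent. The second condition is:

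**(N2)** The leaves of $T_u$, in depth-first order, form the list $\pi_u$.

**Lemma 7.** *If $\Pi$ has a network with $E$ links, then $\operatorname{crg}(\Pi)\le E/2$.*

*Proof.* Replace each node by an oriented disc and each link by an untwisted band, attaching the bands clockwise in the given order. Cap the boundary circles, and take the connected sum of the components. By Euler's formula, the genus is at most $E/2$.

Place each vertex of $G$ at the centre of its disc. Consider drawings in general position in which each edge $e$ runs through the discs and bands of $P_e$ in order, meeting each in one subarc. Choose such a drawing with the fewest crossings.

Suppose that edges $e,e'$ have two common points $p,q$. At least one of these is a crossing. By (N1), the two subarcs between $p$ and $q$ run through the same sequence of discs and bands. Exchange these subarcs, pull the curves apart at the resulting touching points, and delete any loops. This gives a drawing of the same kind with fewer crossings, a contradiction. So the drawing is simple.

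The edges at $u$ are now internally disjoint arcs in the thickening of $T_u$, which is a disc. They end in the discs of distinct leaves. Hence they leave $u$ in the cyclic order of the leaves, which is the prescribed rotation by (N2). ∎

Theorem 1(a) follows from Lemma 7 and the next proposition.

**Proposition 8.** *Every system of lists on an $n$-vertex graph has a network with $O(n^{3/2})$ links.*

We may assume that $G=K_n$ and $n\ge4$, since we can extend the lists and later discard unwanted routes. The construction has two phases. The first separates the edges at each vertex in the required order. The second joins the two halves of each edge.

### 3.2. Separating the edges

Put $h=\lceil\log_2\sqrt n\rceil$ and $L_j=2^{h-j}$ for $0\le j\le h$. Cut each list $\pi_u$, from its beginning, into intervals of length $L_j$, the last possibly shorter. These are the *bundles of level $j$*. We regard a bundle as a set of oriented edges $(u,v)$. A bundle of level $j<h$ splits into a first child and possibly a second child of level $j+1$. Bundles of level $h$ are singletons.

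Take disjoint sets $X_0,\dots,X_h$ of new nodes, with
$$|X_j|=8(j+2)nL_j.$$
Level by level, we will place each bundle $\beta$ of level $j$ at a node $x(\beta)\in X_j$. An oriented edge $(u,v)$ follows the path $u,x(\beta_0),x(\beta_1),\dots$, where $\beta_j$ is its bundle of level $j$.

For $e=uv$, let $Q_e$ be the union of the paths constructed so far for $(u,v)$ and $(v,u)$. Initially $Q_e$ consists of the two nodes $u,v$. We maintain three invariants.

**(I1)** The two paths forming $Q_e$ are disjoint.

**(I2)** For $e\ne e'$, the intersection $Q_e\cap Q_{e'}$ is empty or connected.

**(I3)** Distinct bundles placed at the same node form vertex-disjoint stars in $K_n$.

Call edges $e,e'$ *acquainted* if $Q_e$ and $Q_{e'}$ currently intersect. Every edge is acquainted with itself and with all adjacent edges.

Each node lies on fewer than $n$ of the graphs $Q_e$. This is clear for vertices of $K_n$, and follows from (I3) for the other nodes. So during and at the end of level $j$, each edge is acquainted with at most $2(j+2)n$ edges.

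**Placing the bundles.** We group the bundles of level $j$ into *packets*, each with a *base* node. At level $0$, every bundle is a packet by itself, with its vertex $u$ as base. At level $j\ge1$, each $x\in X_{j-1}$ is the base of two packets, possibly empty. One consists of the first children of the bundles at $x$, and the other of their second children. By (I1), no packet contains both orientations of an edge.

Process the packets one at a time. Just before processing a packet, declare $y\in X_j$ *forbidden* for one of its bundles $\beta$ if $y$ lies on $Q_{e'}$ for some $e'$ acquainted with an edge of $\beta$. The number of forbidden nodes is at most
$$L_j\cdot2(j+2)n\cdot2=|X_j|/2.$$

By averaging, some node $y$ is allowed for at least half of the unplaced bundles of the packet. Place those bundles at $y$, and add one link from the base to $y$. Repeat, with the same forbidden sets, until the packet is exhausted. A packet with $s\ge1$ bundles uses at most $1+\log_2s$ links.

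**Checking the invariants.** Invariant (I1) is preserved because every edge is acquainted with itself.

For (I2), suppose that processing a packet gives $Q_e$ and $Q_{e'}$ a new common node $y$. There are two cases.

- The node $y$ was already on one of them, say $Q_{e'}$. Then $e$ and $e'$ were not acquainted, since $y$ was allowed for the bundle of $e$. In particular $Q_{e'}$ did not contain the base, so it is unchanged. The new intersection is $\{y\}$.
- Both were extended to $y$. Then both contained the base, and both gained the same link from the base to $y$. Their intersection remains connected.

For (I3), suppose that two bundles at $y$ share a vertex of $K_n$. They contain acquainted edges. If they belong to different packets, then $y$ was forbidden for the later one. If they belong to the same packet, then $j\ge1$ and their parents are distinct bundles violating (I3). Both cases are impossible.

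**Ordering the links.** Edges in different packets with the same base are acquainted, so these packets use different links. At a vertex $u$, order the links as the bundles of level $0$ are ordered in $\pi_u$. At a node of $X_j$ with $j<h$, put the incoming links first, then the links of the packet of first children, and then the links of the packet of second children. All remaining choices of order are arbitrary.

By (I3), the paths from $u$ form a copy of the tree of bundles of $u$, in which first children precede second children. So any completion of the routes that satisfies (N1) also satisfies (N2).

**Counting the links.** Level $0$ uses at most $n(\sqrt n+1)$ links. At level $j\ge1$, the number of packets is
$$p_j=2|X_{j-1}|=32(j+1)nL_j,$$
and there are at most $2n^2/L_j$ bundles. The average number of bundles per packet is therefore at most $n/L_j^2\le4^j$. By concavity of the logarithm, the number of links at level $j$ is at most
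$$p_j\bigl(1+\log_2(1+4^j)\bigr)=O\bigl((j+1)^2\,2^{-j}n^{3/2}\bigr).$$
The sum over all levels is $O(n^{3/2})$.

### 3.3. Joining the halves

From now on, the graphs $Q_e$ and the acquaintance relation are fixed. Name the two nodes of $Q_e$ in $X_h$ as $s(e)$ and $t(e)$, in either order. Each edge has at most $A=2(h+2)n$ acquaintances. Put $K=\lceil(8A)^{1/3}\rceil$.

We use a butterfly network, which we call a *switch*. It has four layers of new nodes, each a copy of $[K]^3$. The node $(z_1,z_2,z_3)$ in one layer is linked to every node $(z_2,z_3,z_4)$ in the next. A switch has $3K^4$ links.

A word of length six over $[K]$ determines a path through the switch, given by its four windows of three consecutive letters. If two words agree in two windows, then they agree in all windows between them. So any two of these paths have empty or connected intersection.

We finish the routes in rounds, with a new switch in each round. For every $x\in X_h$, choose independent uniform words $\alpha(x),\alpha'(x)\in[K]^3$. Link $x$ to $\alpha(x)$ in the first layer and to $\alpha'(x)$ in the fourth layer. For each unfinished edge $e$, let $R_e$ be the path in the switch given by the word $\alpha(s(e))\,\alpha'(t(e))$.

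Call $e$ *spoiled* if $R_e$ meets $R_{e'}$ for some unfinished acquaintance $e'$ with $s(e')\ne s(e)$ and $t(e')\ne t(e)$. For such an $e'$, the two words are independent and uniform. So $e$ is spoiled with probability at most $4A/K^3\le1/2$.

Fix a choice of words that spoils at most half of the unfinished edges. For each unspoiled $e$, form $P_e$ from $Q_e$, $R_e$, and the two links joining $R_e$ to $s(e)$ and $t(e)$. This is a path by (I1).

We check (N1) for two edges $e,e'$.

- If they are finished in different rounds, or their paths in the switch are disjoint, then $P_e\cap P_{e'}=Q_e\cap Q_{e'}$, and (I2) applies.
- If they meet in a switch and are not acquainted, then $P_e\cap P_{e'}=R_e\cap R_{e'}$, which is connected.
- If they meet in a switch and are acquainted, then $s(e)=s(e')$ or $t(e)=t(e')$. The corresponding common link joins the connected graphs $Q_e\cap Q_{e'}$ and $R_e\cap R_{e'}$. So $P_e\cap P_{e'}$ is connected.

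There are $O(\log n)$ rounds, and each uses $3K^4+2|X_h|=O((n\log n)^{4/3})$ links. The second phase therefore uses $o(n^{3/2})$ links. This proves Proposition 8 and Theorem 1(a). ∎

Part (a) of Theorem 1 gives $f(g)=\Omega(g^{2/3})$. Part (b) gives $f(g)\le100g^{2/3}+1$ for large $g$. This completes the proof of Theorem 1.

## 4. Hardness of approximation

We use the following theorem of Zuckerman [10]: *for every $\varepsilon>0$, it is NP-hard to approximate the chromatic number of a $k$-vertex graph within a factor $k^{1-\varepsilon}$.*

Given a graph $F$, we build a rotation system with one part for each vertex of $F$. The parts belonging to an independent set can share a network. The parts belonging to adjacent vertices are mixing.

### 4.1. The construction

Let $F$ have vertex set $[k]$, with $k\ge16$. Choose an even integer $m$ such that $M=2^m$ satisfies $k^2\le\sqrt M<2k^2$.

Let $\mathcal E$ consist of the edges of $F$, together with $k-\deg_F(c)$ distinguishable copies of $\{c\}$ for each $c\in[k]$. Then each $c$ lies in exactly $k$ members of $\mathcal E$, and $k^2/2\le|\mathcal E|\le k^2$. Fix a linear order on $\mathcal E$.

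Our graph has two kinds of vertices:

- *sources* $(c,w)$, where $c\in[k]$ and $w=w_1\cdots w_m\in\{0,1\}^m$;
- *targets* $(\eta,j,z)$, where $\eta\in\mathcal E$, $0\le j\le m$ and $z\in\{0,1\}^m$.

Join $(c,w)$ to $(\eta,j,z)$ whenever $c\in\eta$. The number $N$ of vertices satisfies
$$M^{3/2}\le N\le2(m+1)M^{3/2}=O(k^6\log k). \tag{4}$$

Set $w_0=0$. Put $\epsilon(\eta,c)=1$ if $\eta$ is an edge of $F$ and $c$ is its larger end, and $\epsilon(\eta,c)=0$ otherwise. Let $\rho$ be the operation that reverses a word. For the source $(c,w)$, the *key* of a neighbour $(\eta,j,z)$ is
$$\rho^{\,w_j+\epsilon(\eta,c)}(z).$$

Each source lists its neighbours in lexicographic order of their keys, breaking ties first by $j$ and then by $\eta$. Each target lists its neighbours $(c,w)$ lexicographically. Call this system $\Pi$.

To make it complete, number the vertices $1,\dots,N$. Append to each list $\pi_u$ the non-neighbours of $u$, in the order in which they occur in $u+1,\dots,N,1,\dots,u-1$. The resulting complete system $\Pi^*$ is computable in polynomial time. Put
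$$g=\operatorname{crg}(\Pi^*),\qquad y=\frac{g+N}{M^{3/2}}\ge1.$$

### 4.2. From a colouring to a drawing

**Lemma 9.** $y=O(\chi(F)\log^{3/2}k)$.

*Proof.* Define the *template* to be the complete bipartite graph between the words $w$ and the pairs $(j,z)$. The vertex $w$ lists the pairs by $\rho^{w_j}(z)$, breaking ties by $j$. Each pair lists the words lexicographically. The template has $(m+2)M$ vertices, so by Proposition 8 it has a network with $O((mM)^{3/2})$ links.

Take an optimal colouring of $F$, and one copy of this network for each colour class. Add the vertices of $\Pi$ as new nodes. For each $c\in[k]$, make the following connections to the copy belonging to the class of $c$:

- link each source $(c,w)$ to the node $w$;
- link each target $(\eta,j,z)$ with $c\in\eta$ to the node $(j,\rho^{\epsilon(\eta,c)}(z))$.

This adds at most $2N$ links. Route each edge of $\Pi$ along its two new links and the template route between them.

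Colour classes are independent, so every vertex of $\Pi$ has at most one link into each copy. Two routes in the same copy that share an end therefore also share the link at that end. Hence they inherit (N1) from the template. Routes in different copies share at most one node, a target. So (N1) holds.

At each template vertex, put the new links after the old ones. At a node $(j,z)$, order the new links by $\eta$. At a target of $\Pi$, order its links by $c$.

The leaves of the tree of $(c,w)$ are then obtained from the template list of $w$ by replacing each pair by its $k$ corresponding targets, ordered by $\eta$. This is the prescribed list. The leaves of the tree of a target are ordered first by $c$ and then by $w$, also as prescribed. So (N2) holds, and Lemma 7 gives
$$\operatorname{crg}(\Pi)=O\bigl(\chi(F)(mM)^{3/2}+N\bigr).$$

On a separate sphere, draw the missing edges as straight chords between points $1,\dots,N$ in clockwise convex position. This simple drawing realizes the appended lists.

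For each vertex $u$, remove a small open disc from each of the two surfaces, touching $u$ in the angle between its last and first edges. Glue the two boundary circles compatibly with the orientations, so that the two copies of $u$ coincide. This concatenates the two lists of $u$ and creates no crossings. Hence $g\le\operatorname{crg}(\Pi)+N-1$, and the lemma follows from (4). ∎

### 4.3. From a drawing to a colouring

Put $\kappa=k(m+1)$. Each source has degree $\kappa M$, and each key occurs exactly $\kappa$ times in its list.

**Lemma 10.** *Let $m/2\le p\le m$. If $c=c'$ or $cc'\in E(F)$, then any two distinct sources $(c,w)$ and $(c',w')$ are $(2\kappa2^p,\,2\kappa2^{m-p})$-mixing.*

*Proof.* There are $\eta\ni c,c'$ and $j$ such that $w_j+\epsilon(\eta,c)$ and $w'_j+\epsilon(\eta,c')$ have different parities. If $c=c'$, take any $\eta\ni c$ and a coordinate $j$ where $w$ and $w'$ differ. Otherwise take $\eta=cc'$ and $j=0$.

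An interval of $2\kappa2^p$ entries in one list contains all neighbours whose keys have some fixed prefix of length $m-p$. An interval of $2\kappa2^{m-p}$ entries in the other list contains all neighbours whose keys have some fixed prefix of length $p$.

For the targets $(\eta,j,z)$, these two conditions prescribe $m-p$ bits at one end of $z$ and $p$ bits at the other end. Some $z$ satisfies both. ∎

**Lemma 11.** $\chi(F)=O(y^2\log k)$.

*Proof.* Let $\tau$ be the least power of two with $\tau\ge768y$, so that $\tau\le1536y$. If $\tau>\sqrt M/16$, then $\chi(F)\le k\le\tau$ and we are done. So assume that $\tau\le\sqrt M/16$, and put
$$a=2\kappa\tau\sqrt M,\qquad b=2\kappa\sqrt M/\tau.$$

Take a simple drawing of $\Pi^*$ in genus $g$, restrict it to $\Pi$, and fix one triangulation as in Section 2.1. Call a walk starting at a source a *split* if one of its children $Z$ has $|B(Z)|\ge a$ and the other child $Z'$ has $|B(Z')|\ge b$.

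Fix $c$, and let $U_c$ be the set of the $M$ sources $(c,w)$. It is $(a,b)$-mixing by Lemma 10, and its vertices have degree $\kappa M\ge a$. Apply Section 2.2 with $U=U_c$. The pieces have total size $\kappa M^2$. By Lemma 5, those of size less than $b$ have total size at most
$$192\,b(g+N)=\frac{384\,\kappa M^2y}{\tau}\le\frac{\kappa M^2}{2}.$$
Every piece has size less than $a$. So the number of pieces of size at least $b$ is at least
$$\frac{\kappa M^2}{2a}=\frac{M^{3/2}}{4\tau}.$$

Let $S_c$ be the number of splits starting in $U_c$. The parent of a piece of size at least $b$ is either a tip or a split that is not a fork. Every fork is a split. By (2), there are therefore at most $2(M+S_c)$ such pieces, and so
$$S_c\ge\frac{M^{3/2}}{8\tau}-M\ge\frac{M^{3/2}}{16\tau}. \tag{5}$$

The *type* of a split consists of its gate and the side of its child $Z$ with $|B(Z)|\ge a$. We choose left if both children qualify. By (1), the number of possible types is
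$$2D\le24(g+N)\le\tau M^{3/2}/32. \tag{6}$$

Suppose that two splits $W<W'$ have the same type and start in $U_c$ and $U_{c'}$. If the side is left, then $|B(W'\ell)|\ge a$ and $|B(Wr)|\ge b$. By Lemma 4, their starting vertices are neither equal nor $(a,b)$-mixing. If the side is right, the mirror statement gives the same conclusion. By Lemma 10, $c$ and $c'$ are distinct and nonadjacent in $F$.

It follows that, for each type, the vertices $c$ having a split of that type form an independent set of $F$. It also follows that the $S_c$ splits starting in $U_c$ have distinct types. By (5) and (6), each $c$ belongs to the independent set of a uniformly random type with probability at least $2/\tau^2$.

Choose $\lceil\tau^2\ln k\rceil$ types independently and uniformly. Each $c$ is left uncovered with probability at most $k^{-2}$, so some choice covers all of $[k]$. Hence $\chi(F)\le\lceil\tau^2\ln k\rceil$. ∎

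### 4.4. Proof of Theorem 3

Suppose that we can compute $\hat g$ with $g\le\hat g\le N^\delta g$. Then $\hat y=(\hat g+N)/M^{3/2}$ satisfies $y\le\hat y\le N^\delta y$. Let $C$ be the constant implicit in Lemma 11, and put
$$\hat\chi=\min\{k,\ C\hat y^2\log k\}.$$
Lemma 11 gives $\hat\chi\ge\chi(F)$. The minimum of two positive numbers is at most their geometric mean, so Lemma 9 and (4) give
$$\hat\chi\le\hat y\sqrt{Ck\log k}=O\bigl(k^{1/2+6\delta}\log^3k\bigr)\,\chi(F).$$

Since $\delta<1/12$, this approximates $\chi(F)$ within $k^{1-\varepsilon}$ for some fixed $\varepsilon>0$ and all large $k$. By Zuckerman's theorem, that task is NP-hard. ∎

## 5. Remaining questions

The leading constant in Theorem 1 is not determined here. For random rotation systems, Theorems 1(a) and 2 leave a gap of order $\sqrt{\log n}$. Theorem 3 does not decide whether Kynčl's polynomial-time test extends to each fixed surface.
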